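\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\cl}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\bfseries MULTIPLICITY AND {\Large $p_t$} CORRELATIONS AT ARBITRARY\\
STRING DENSITY AND THE PERCOLATION FRONT}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{150mm}
\centerline{\bf Abstract}

The long-range $n$--$n$, $p_t$--$n$ and $p_t$--$p_t$ correlation coefficients
of the string fusion model are derived in the limit of large nuclei. The string
density is non-uniform and need be neither high nor low. For local fusion, with
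discs or with cells, explicit formulas are obtained, including the dependence
on the width of the impact parameter window.

For global fusion on cells it is proved that the agreement with local fusion
seen in Monte Carlo calculations fails for large nuclei once the central density
exceeds the percolation threshold. The edge of the central cluster then dominates
the fluctuations. At fixed impact parameter $b_{n-n}\to1$. If this cluster emits
at least half of the particles, then also $b_{p_t-p_t}\to1$, and $b_{p_t-n}$
approaches an explicit negative value. For hexagonal cells and nuclei of size $L$,
the two limits equal to one are reached as $L^{-25/42+o(1)}$.
\end{minipage}
\end{center}

\section{String fusion model (SFM)}

Soft hadron production at high energy is commonly described by colour strings,
which are stretched between the colliding partons and then decay \cite{strings}.
In a collision of nuclei many strings cover the same part of the transverse plane,
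and in the SFM \cite{BP92} their colour fields add. We take the string area
$\sigma_0$ and the mean transverse momentum from a single string as units. A region
of area $S$ with string density $k$ emits on average $\mu_0S\sqrt k$ particles per
unit rapidity, with mean transverse momentum $k^{1/4}$.

With \textit{local} fusion \cite{BP00}, $k=k({\bf s})$ is the number of discs
covering the point ${\bf s}$. With \textit{global} fusion \cite{BMP}, a cluster
$\cl$ of $N_\cl$ strings and area $S_\cl$ has the single density
$k_\cl=N_\cl/S_\cl$. A string configuration will enter through
\begin{equation}
\Phi_a=\int k({\bf s})^a\,d^2s\quad\hbox{(local)},\qquad
\Phi_a=\sum_\cl S_\cl k_\cl^a\quad\hbox{(global)},\qquad
a=\tfrac12,\tfrac34,1 .
\end{equation}

At impact parameter $b$ the string centres form a Poisson process of density
$\eta({\bf s}/L,\beta)$, where $L$ is the nuclear size and $\beta=b/L$. The profile
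$\eta({\bf u},\beta)\ge0$ is twice continuously differentiable, is not identically
zero, and vanishes outside a bounded set of ${\bf u}$. We let $L\to\infty$ with the
profile fixed.

Kolevatov and Vechernin \cite{KV05} computed the long-range correlations for
realistic profiles by the Monte Carlo (MC) method. They found a strong effect of
impact parameter fluctuations, a rise of the $p_t$--$p_t$ coefficient with energy,
and almost no difference between the versions of the model. This last observation
had also been made in \cite{BKPV}, where nothing special was seen at the percolation
threshold. The most general analytic results known to us are those of Vechernin
\cite{V17} and of Belokurova and Vechernin \cite{BV}. They allow a non-uniform
profile, but concern local fusion on independent cells at asymptotically high
density.

In Section 4 we remove the restrictions to cells, to high density and to fixed $b$.
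Section 5 contains the main result: with a non-uniform profile, global fusion
behaves qualitatively differently from local fusion.

\section{Cellular analog and percolation}

In the cellular analog \cite{cells} the plane is tiled by cells of unit area. We
allow squares, as in \cite{KV05}, or regular hexagons. The cell centred at $x$ holds
$k_x$ strings, where the $k_x$ are independent Poisson variables with means
$\eta_x=\eta(x/L,\beta)$. For local fusion $\Phi_a=\sum_xk_x^a$. For global fusion,
occupied cells with a common side belong to the same cluster. The clusters are thus
those of site percolation with probabilities $p_x=1-e^{-\eta_x}$.

Let $p_c$ be the percolation threshold and $\eta_c=-\ln(1-p_c)$. The mean number of
strings in an occupied cell is
\[
\kappa(\eta)=\frac{\eta}{1-e^{-\eta}},\qquad
\kappa_x=\kappa(\eta_x),\qquad \kappa_c=\kappa(\eta_c).
\]
For hexagons $p_c=1/2$. For squares $p_c\simeq0.593$, and rigorously $p_c\le7/8$
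\cite{Grimmett}. In both cases $\kappa_c<3$.

Below, $c,C,\eps$ are positive constants that do not depend on $L$ and may change
from line to line. We write $A\asymp B$ if $cB\le A\le CB$, and $A\lesssim B$ if
$A\le C(\ln L)^CB$. We write $A\approx B$ if both $A\lesssim B$ and $B\lesssim A$.
An event holds \textit{with overwhelming probability} (w.o.p.) if it fails with
probability smaller than every power of $1/L$. All our functions of the
configuration are bounded by polynomials in $L$ and the total number of strings, so
such failures contribute negligibly to their moments.

We use the following known facts about homogeneous site percolation on these two
lattices \cite{Grimmett,Kesten,Nolin}. On the square lattice vacant paths may also
make diagonal steps. Let $\theta(p)$ be the density of the infinite cluster. At
$p_c$, let $\pi_1(r,R)$ be the probability that an annulus with radii $r<R$ is
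crossed by an occupied path. Let $\pi_4(r,R)$ be the probability of four crossings,
alternately occupied and vacant. We write $\pi_j(R)$ when $r$ is of the order of the
cell size. There is a non-increasing correlation length $\ell(\delta)\ge1$ with
these properties.
\begin{itemize}
\item[(P1)] If $|p-p_c|\le\delta$, a rectangle of fixed shape and size
$O(\ell(\delta))$ has an occupied crossing in a given direction with probability at
least $c$. The same holds for a vacant crossing.
\item[(P2)] If $p\le p_c-\delta$, a box of side $r$ is joined to distance $r$ by an
occupied path with probability at most $Ce^{-cr/\ell(\delta)}$. The same holds for
vacant paths if $p\ge p_c+\delta$.
\item[(P3)] One has $\pi_j(R)\asymp\pi_j(r)\pi_j(r,R)$, and
\[
\pi_1(r,R)\ge c(r/R)^{1/2},\qquad
c(r/R)^{2-\eps}\le\pi_4(r,R)\le C(r/R)^\eps\pi_1(r,R)^2 .
\]
\item[(P4)] With $\ell=\ell(\delta)$, one has $\delta\ell^2\pi_4(\ell)\asymp1$ and
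$\pi_1(\ell)\asymp\theta(p_c+\delta)\ge c\delta$. At $p_c+\delta$ a cell is joined
to distance $r\le\ell$ with probability $\asymp\pi_1(r)$.
\item[(P5)] For hexagons, $\ell(\delta)=\delta^{-4/3+o(1)}$ and
$\pi_1(r)=r^{-5/48+o(1)}$ \cite{exponents}.
\end{itemize}
The last inequality in (P3) follows from the Harris and van den Berg--Kesten
inequalities, since the four crossings include two disjoint occupied ones and a
vacant one. By monotonicity, the bounds on crossings also apply when $p$ varies in
space within the stated range.

Put $\chi(\delta)=\ell(\delta)^2\pi_1(\ell(\delta))^2$. Take
$\delta\le\delta'\le1$, with correlation lengths $\ell\ge\ell'$. By (P3) and (P4),
\[
\frac{\delta'}{\delta}\asymp\Big(\frac{\ell}{\ell'}\Big)^2\pi_4(\ell',\ell),\qquad
\frac{\delta'\chi(\delta')}{\delta\chi(\delta)}\asymp
\frac{\pi_4(\ell',\ell)}{\pi_1(\ell',\ell)^2}.
\]
The bounds on $\pi_4$ therefore give
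\begin{equation}
c\Big(\frac{\delta'}{\delta}\Big)^{1/2}\le\frac{\ell(\delta)}{\ell(\delta')}
\le C\Big(\frac{\delta'}{\delta}\Big)^{C},\qquad
\chi(\delta')\le C\Big(\frac{\delta}{\delta'}\Big)^{1+\eps}\chi(\delta).
\label{reg}
\end{equation}

\section{Long-range correlations}

In each of two separated rapidity windows, forward and backward, one measures the
multiplicity $n$ and the event mean $p_t$ of the transverse momentum magnitudes. We
set $p_t=0$ if the window is empty. As in \cite{BKPV}, emission at a fixed
configuration is Poissonian and independent in the two windows. A particle from a
source of density $k$ has momentum $k^{1/4}\zeta$. The factors $\zeta$ are
independent and identically distributed, with mean $1$, variance $\gamma>0$ and
finite fourth moment. We put $\mu=\mu_0\Delta y_F$.

For a forward variable $F$ and a backward variable $B$, two coefficients are in use:
\begin{equation}
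b_{B-F}=\frac{\ave F}{\ave B}\,\frac{\cov(B,F)}{\Var F},\qquad
\tilde b_{B-F}=\frac{\ave F}{\ave B}\,\frac{d\ave B_F}{dF}\bigg|_{F=\ave F}.
\end{equation}
The second is that of \cite{KV05}. We understand the conditional mean $\ave B_F$ as
it is measured, in bins of $F$. The bin width is a fixed fraction of
$\sqrt{\Var F}$, and this fraction is sent to zero after $L\to\infty$. The two
definitions were found in \cite{BV} to agree for independent cells at high density.

Introduce
\[
X=\Phi_{1/2},\qquad \tau=\frac{\ave{\Phi_{3/4}}}{\ave X},\qquad
Y=\Phi_{3/4}-\tau X,\qquad W=(1+\gamma)\ave{\Phi_1}-\tau^2\ave X .
\]
Here $\tau\ge1$ is the inclusive mean transverse momentum. Each $\Phi_a$ lies
between the covered area and the number of strings, so $\ave{\Phi_a}\asymp L^2$.
The Cauchy--Schwarz inequality gives $W\ge\gamma\ave{\Phi_1}$, so $W\asymp L^2$.

\begin{lemma}\label{red}
Suppose that $\Phi_a=(1+o(1))\ave{\Phi_a}$ w.o.p.\ for $a=\frac12,\frac34,1$, and
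that $\Var Y=O(\Var X+L^2)$. Then
\begin{gather*}
1-b_{n-n}=\frac{\ave X}{\mu\Var X+\ave X},\qquad
1-b_{p_t-p_t}=\frac{(1+o(1))\,W}{\mu\Var Y+W},\\
b_{p_t-n}=\frac{\mu\cov(X,Y)}{\tau\,(\mu\Var X+\ave X)}+o(1).
\end{gather*}
\end{lemma}

\begin{proof}
At a fixed configuration $n_F$ is Poissonian with mean $\mu X$, and $n_B$ is
independent of it, with mean proportional to $X$. This gives the first formula.
Given also the multiplicities, the momenta are independent, with mean
$\bar p=\Phi_{3/4}/X$ and variance $s^2=(1+\gamma)\Phi_1/X-\bar p^2$. Up to the
negligible contribution of empty windows,
\begin{gather*}
\cov(p_{tB},n_F)=\mu\cov(\bar p,X),\qquad \cov(p_{tB},p_{tF})=\Var\bar p,\\
\Var p_{tF}=\Var\bar p+\ave{s^2/n_F}.
\end{gather*}
By the hypothesis, $\ave{s^2/n_F}=(1+o(1))W/(\mu\ave X^2)$. Also
$\bar p-\tau=Y/X=(1+o(1))Y/\ave X$ w.o.p., and $\ave Y=0$. Substituting these and
bounding the errors by the Cauchy--Schwarz inequality gives the other two formulas.
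\end{proof}

There is a simple sufficient condition for the hypotheses. Suppose that redrawing
the strings centred in any one cell changes $\Phi_a$ by an amount whose moments are
all bounded. Only $O(L^2)$ cells matter, so Burkholder's inequality for the
martingale that reveals them one at a time gives
\begin{equation}
\ave{|\Phi_a-\ave{\Phi_a}|^j}=O(L^j)\quad\hbox{for every } j\ge2.
\label{burk}
\end{equation}
The condition holds for local fusion, where one string changes $\Phi_a$ by at most
one.

\section{Results for local fusion}

For a function $f$ on the non-negative integers let
$\bar f(\eta)=e^{-\eta}\sum_kf(k)\eta^k/k!$ be its Poisson average. Put
$f_a(k)=k^a$ and
\[
M_a(\beta)=\int\bar f_a(\eta({\bf u},\beta))\,d^2u,\qquad M=M_{1/2}.
\]
In this section $\tau$ stands for its limit $M_{3/4}/M$. Let $f=f_{1/2}$,
$g=f_{3/4}-\tau f$ and $\mathcal W=(1+\gamma)M_1-\tau^2M$. Define
\begin{equation}
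K_{fg}=\sum_{m\ge1}\frac{c_m}{m!}\int\eta^m\,\bar f^{(m)}(\eta)\,
\bar g^{(m)}(\eta)\,d^2u ,
\label{K}
\end{equation}
and likewise $K_{ff}$ and $K_{gg}$. For cells all $c_m=1$. For discs
\begin{equation}
c_m=\frac2{\pi^m}\int_0^\pi(\varphi-\sin\varphi)^m\sin\varphi\,d\varphi,\qquad
c_1=1,\quad c_2=1-\frac{16}{3\pi^2}.
\label{cm}
\end{equation}

\begin{theorem}\label{loc}
For local fusion at fixed impact parameter, with either definition, the
coefficients tend to
\begin{equation}
b^0_{n-n}=\frac{\mu K_{ff}}{\mu K_{ff}+M},\quad
b^0_{p_t-n}=\frac{\mu K_{fg}}{\tau(\mu K_{ff}+M)},\quad
b^0_{p_t-p_t}=\frac{\mu K_{gg}}{\mu K_{gg}+\mathcal W}.
\label{b0}
\end{equation}
If the impact parameter is uniform in a window of fixed width $db$ centred at
$L\beta$, $\beta>0$, then
\begin{equation}
b_{B-F}\to b^{\,\infty}+\frac{b^0-b^{\,\infty}}{1+w^2/3},\qquad
\tilde b_{B-F}\to b^{\,\infty}+(b^0-b^{\,\infty})\,
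\frac{w\,e^{-w^2/2}}{\int_0^we^{-z^2/2}dz}.
\label{win}
\end{equation}
Here $b^{\,\infty}=1$ for $n$--$n$ and $p_t$--$p_t$, and
$b^{\,\infty}=\partial_\beta\ln\tau/\partial_\beta\ln M$ for $p_t$--$n$. Further,
\[
w^2=\frac{\mu\,(db\;\partial_\beta M)^2}{4(\mu K_{ff}+M)}\ \ \hbox{if } F=n,\qquad
w^2=\frac{\mu\,(db\;M\partial_\beta\tau)^2}{4(\mu K_{gg}+\mathcal W)}
\ \ \hbox{if } F=p_t .
\]
If $w=0$, both limits equal $b^0$.
\end{theorem}

The multiplicity dispersion for a fixed number of uniformly distributed discs was
obtained in another form in \cite{BP00}. The expansion behind (\ref{K}) is the
classical Poisson--Charlier one (see \cite{LP}).

\begin{proof}
Let $Z_0,Z_1,Z_2$ be independent Poisson variables with means $t,\eta-t,\eta-t$, and
let $h(t)=\ave{f(Z_0+Z_1)g(Z_0+Z_2)}$. This is an entire function of $t$.
Differentiating the Poisson weights shows that $d/dt$ replaces both $f$ and $g$ by
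their forward differences. The Poisson average of the $m$-th difference of $f$ is
$\bar f^{(m)}$. Hence
\begin{equation}
\cov\big(f(Z_0+Z_1),g(Z_0+Z_2)\big)=h(t)-h(0)
=\sum_{m\ge1}\frac{t^m}{m!}\bar f^{(m)}(\eta)\bar g^{(m)}(\eta).
\label{charlier}
\end{equation}

For cells we take $t=\eta$ and sum over the cells. For discs, the pair
$k({\bf s}),k({\bf s}+{\bf r})$ has the above form with $t=\eta\,\omega({\bf r})$,
up to $O(1/L)$ in the three means. Here $\omega({\bf r})$ is the overlap area of two
discs at separation ${\bf r}$, and the pair is independent when $\omega=0$. If $r_0$
is the disc radius and $|{\bf r}|=2r_0\cos(\varphi/2)$, then
$\omega=(\varphi-\sin\varphi)/\pi$ and the area element is $2\sin\varphi\,d\varphi$.
So $\int\omega^md^2r=c_m$. In both cases $\cov(X,Y)=L^2K_{fg}+O(L)$, and similarly
for the variances.

Cells and discs are centrally symmetric and $\eta\in C^2$, so
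$\ave{\Phi_a}=L^2M_a+O(1)$ at fixed $b$. Lemma \ref{red} now gives (\ref{b0}) for
the first definition.

Next write $b=L\beta+U\,db$, with $U$ uniform on $[-\frac12,\frac12]$. Given $U$,
the mean of $\Phi_a$ is shifted by $LU\,db\,\partial_\beta M_a+O(1)$, and the
covariances are unchanged to leading order. Also, given $U$, the $\Phi_a$ are sums
of terms with bounded moments and finite range of dependence, so they obey the
central limit theorem. Given the configuration, the emission noise in the two
windows is asymptotically Gaussian, with the non-random variances found in Lemma
\ref{red}. Therefore $L(F/\ave F-1)$ and $L(B/\ave B-1)$ converge, jointly in law
and with their second moments, to
\[
\hat F=\alpha_FU+G_F,\qquad \hat B=\alpha_BU+G_B .
\]
Here $\alpha_n=db\,\partial_\beta\ln M$ and
$\alpha_{p_t}=db\,\partial_\beta\ln\tau$. The centred Gaussian pair $(G_F,G_B)$ is
independent of $U$ and has regression slope $b^0$. The variance $v$ of $G_F$ is
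$(\mu K_{ff}+M)/(\mu M^2)$ for $F=n$ and
$(\mu K_{gg}+\mathcal W)/(\mu\tau^2M^2)$ for $F=p_t$. Thus $w^2=\alpha_F^2/4v$.
Since the second moments are bounded, the bin averages converge too.

If $\alpha_F=0$, then $\ave{\hat B}_{\hat F}=b^0\hat F$. Otherwise put
$Z=\alpha_FU$. Since $\alpha_B/\alpha_F=b^{\,\infty}$,
\[
\ave{\hat B}_{\hat F}=b^0\hat F+(b^{\,\infty}-b^0)\ave Z_{\hat F}.
\]
We have $\cov(Z,\hat F)/\Var\hat F=w^2/(3+w^2)$, which gives the first formula in
(\ref{win}). Given $\hat F$, the density of $Z$ is proportional to
$\exp(Z\hat F/v-Z^2/2v)$ on $|Z|\le|\alpha_F|/2$. So the derivative of
$\ave Z_{\hat F}$ at $\hat F=0$ is the variance of a standard normal variable
restricted to $[-w,w]$. This variance is
$1-we^{-w^2/2}/\int_0^we^{-z^2/2}dz$, which gives the second formula.
\end{proof}

As a check, take a constant high density and keep the term $m=1$ with
$\bar f_a\simeq\eta^a$. This gives the known asymptotes
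$b_{n-n}=\mu/(\mu+4\sqrt\eta)$ and $b_{p_t-p_t}=\mu/(\mu+16\gamma\sqrt\eta)$
\cite{cells,V17}. The theorem has three further consequences.

\textit{Width of the window.} The parameter $w$ does not contain $L$. The width at
which impact parameter fluctuations matter is therefore a profile-dependent multiple
of $\sqrt{\sigma_0}$, however large the nuclei are. For $w\neq0$ the two definitions
in general disagree. One approaches $b^{\,\infty}$ as $w^{-2}$ and the other as
$we^{-w^2/2}$.

\textit{Discs and cells.} Since $c_m\le1$, cells give upper bounds on the disc values
of $b^0_{n-n}$ and $b^0_{p_t-p_t}$ for every profile. Put $\eta=t\eta_0$ and let
$t\to0$. Then $\tau=1+O(t)$, $\bar g'=O(t)$ and $\bar g''=2^{3/4}-2^{1/2}+O(t)$. The
term $m=2$ dominates $K_{gg}$, and
\[
b^0_{p_t-p_t}=c_2\,\frac{\mu\,(2^{3/4}-2^{1/2})^2}{2\gamma}\,
\frac{\int\eta^2d^2u}{\int\eta\,d^2u}+O(t^2).
\]
At low density cells thus overestimate this coefficient by the factor
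$1/c_2\simeq2.18$.

\textit{Energy dependence.} Model a growing energy by $t\to\infty$. The inequality
$|k^a-\eta^a|\le\eta^{a-1}|k-\eta|$ gives $\Var k^a\le\eta^{2a-1}$. Also
$t^{-a}M_a\to m_a=\int\eta_0^a\,d^2u$. Hence $K_{gg}=O(t^{1/2})$ and
$\mathcal W\asymp t$, so $b^0_{p_t-p_t}=O(t^{-1/2})$. At fixed impact parameter the
coefficient therefore passes through a maximum, for every profile. A decline at high
density was found for cells in \cite{V17,KoV}.

In a finite window, as used in Fig.~3 of \cite{KV05}, the limit is different. We
have $0\le\bar f_a'(\eta)\le\ave{(k+1)^{a-1}}\le\eta^{a-1}$ by Jensen's inequality,
and $\eta^{1-a}\bar f_a'\to a$. Also $|\partial_\beta\eta_0|\le C\sqrt{\eta_0}$, as
for any non-negative $C^2$ function. By dominated convergence,
\[
t^{-a}\partial_\beta M_a\to
m_a'=a\int_{\eta_0>0}\eta_0^{a-1}\partial_\beta\eta_0\,d^2u .
\]
Unless $m'_{3/4}/m_{3/4}=m'_{1/2}/m_{1/2}$, it follows that $w^2\asymp t^{1/2}$. Then
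the $p_t$--$p_t$ coefficient in (\ref{win}) tends to one for every $db>0$.

\section{Results for global fusion}

We now fix the impact parameter and use cells. Assume that the region
$\Omega=\{{\bf u}:\eta>\eta_c\}$ is non-empty and connected, and that
$\nabla\eta\ne0$ wherever $\eta=\eta_c$. This is the generic situation for a profile
with a single maximum above the threshold.

One cluster, the \textit{core}, then spreads over $L\Omega$. Its edge is a gradient
percolation front \cite{SRG,NolinG}. The width $\xi$ of the front is defined by
choosing $\delta_0$ so that $\xi=\ell(\delta_0)\asymp\delta_0L$. Put
\begin{equation}
V=L^2\delta_0\,\chi(\delta_0)\asymp\frac L\xi\,\big(\xi^2\pi_1(\xi)\big)^2 .
\label{V}
\end{equation}
By (\ref{reg}), for large $L$ we have $cL^{-2/3}\le\delta_0\le L^{-\eps}$ and
$V\ge L^{2+\eps}$. For hexagons, (P5) gives $\delta_0=L^{-3/7+o(1)}$ and
$\chi(\delta)=\delta^{-43/18+o(1)}$, so that
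\[
V=L^{2+25/42+o(1)} .
\]
Define the string density $\bar\kappa>\kappa_c$ of the core, and a momentum
$\tau_*$, by
\begin{equation}
\bar\kappa=\frac{\int_\Omega\kappa(\eta)\,\theta(1-e^{-\eta})\,d^2u}
{\int_\Omega\theta(1-e^{-\eta})\,d^2u},\qquad
q=\Big(\frac{\kappa_c}{\bar\kappa}\Big)^{1/4},\qquad
\tau_*=\bar\kappa^{1/4}\Big[\frac12+\frac{q^2}{(1+q)^2}\Big].
\label{taustar}
\end{equation}

\begin{theorem}\label{glob}
Under these assumptions, for square or hexagonal cells,
\begin{equation}
1-b_{n-n}\approx\frac{L^2}{V}\to0,\qquad
b_{p_t-n}=\frac{\tau_*}{\tau}-1+o(1).
\label{main}
\end{equation}
If $|\tau-\tau_*|\ge c$, then also $1-b_{p_t-p_t}\approx L^2/V$. If the core emits on
average at least half of the particles, or if $\bar\kappa\le3$, then
$\tau-\tau_*\ge c$ for large $L$. In these cases $b_{p_t-p_t}\to1$ and
$b_{p_t-n}\le-c$.
\end{theorem}

By contrast, the local values $b^0_{n-n}$ and $b^0_{p_t-p_t}$ in (\ref{b0}) are
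strictly less than one.

The mechanism can be read from (\ref{V}). Along the front lie about $L/\xi$ critical
clusters of area $\xi^2\pi_1(\xi)$, each of which may or may not touch the core. Such
attachments are known as a source of noise on diffusion fronts \cite{noise}. In the
SFM an attachment mixes two different densities, $\kappa_c$ and $\bar\kappa$, and so
changes the multiplicity in proportion to the attached area. The three lemmas below
make this precise.

Put $\lambda=\ln^2L$, $\delta_x=\max(\delta_0,|p_x-p_c|)$ and
$\ell_x=\ell(\delta_x)\le\xi$. Since $|p_x-p_y|\le C|x-y|/L$, (\ref{reg}) gives
\begin{equation}
\delta_x\approx\delta_y\quad\hbox{and}\quad\ell_x\approx\ell_y
\qquad\hbox{when }|x-y|\lesssim\xi .
\label{slow}
\end{equation}
Divide the cells into the two zones $\Omega_\pm=\{\pm(p_x-p_c)\ge\lambda^2\delta_0\}$
and the remaining \textit{strip}, whose width is $O(\lambda^2\xi)$. Let
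$r_x=\lambda^m\ell_x$. By (\ref{reg}) we can fix $m\ge2$ so large that
$r_x\ge\lambda^4\xi$ in the strip. Let $I_x=1$ if $x$ is occupied and is joined to
distance $r_x$ by an occupied path, and let $I_x=0$ otherwise. Put
\[
S_*=\sum_xI_x,\qquad N_*=\sum_xk_xI_x .
\]
Sums run over the $O(L^2)$ cells with $\eta_x>0$.

We shall use the following concentration bound.
\begin{itemize}
\item[(C)] Suppose each term of a sum over cells is $\lesssim1$ in modulus and
depends only on the cells within a distance $\lesssim\xi$. Then w.o.p.\ the sum
differs from its mean by $\lesssim L\xi$.
\end{itemize}
To see this, group the terms into square blocks of side $\approx\xi$, at least three
times the range of dependence. Split the blocks into four families of independent
ones, and apply Hoeffding's inequality to each family. Since w.o.p.\ all
$k_x\le\lambda$, the bound (C) applies to $N_*$ as well as to $S_*$.

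At a fixed point $x/L={\bf u}$ with $\eta\ne\eta_c$, we have $r_x\to\infty$ and
$r_x\lesssim1$. The law of the cells within distance $r_x$ then approaches the
homogeneous law in total variation, so $\ave{I_x}\to\theta(1-e^{-\eta})$. Hence
\begin{equation}
\ave{S_*}\asymp L^2,\qquad
\bar\kappa_L\equiv\frac{\ave{N_*}}{\ave{S_*}}
=\frac{\sum_x\kappa_x\ave{I_x}}{\sum_x\ave{I_x}}\to\bar\kappa .
\label{kL}
\end{equation}

\begin{lemma}\label{core}
W.o.p.\ the cells with $I_x=1$ form exactly one cluster, the core. Its diameter is
at least $cL$, and all other clusters have diameter $\lesssim\xi$.
\end{lemma}

This is akin to the uniqueness of the front, proved for a linear gradient in
\cite{NolinG}.

\begin{proof}
\textit{Step 1.} If $|p_x-p_c|\ge\lambda^2\delta_0/2$, then $p-p_c$ changes only by a
factor $1+o(1)$ within distance $O(\lambda\xi)$ of $x$. By (P2) and a union bound,
the following holds w.o.p.\ for all such $x$. If $p_x<p_c$, no occupied path joins
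$x$ to distance $\lambda\ell_x$. If $p_x>p_c$, no vacant path does. In particular
$I_x=0$ on $\Omega_-$.

\textit{Step 2.} Call a cluster large if it contains a cell $x\in\Omega_+$ and has
diameter at least $\lambda^2\ell_x$. Suppose there are two large clusters, with such
cells $x_1$ and $x_2$. They are separated by a vacant circuit, which surrounds, say,
the first. By our assumptions the sets $\{\eta\ge\eta_c+t\}$ are connected for small
$t>0$. So some lattice path from $x_1$ to $x_2$ has
$p\ge p_c+\lambda^2\delta_0/2$ throughout. It meets the circuit at a cell $y$. By
Step 1 the circuit has diameter $O(\lambda\ell_y)$. Then
$|x_1-y|=O(\lambda\xi)$, so $\ell_y\asymp\ell_{x_1}$, and the first cluster has
diameter $O(\lambda\ell_{x_1})$. This is a contradiction, so there is at most one
large cluster.

\textit{Step 3.} Fix $x$ in the strip and consider its neighbourhood of size
$O(\lambda^4\xi)=o(L)$. Choose a coordinate direction, called upward, in which $p$
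decreases there at a rate $\asymp1/L$. The line $p=p_c$ is then a Lipschitz graph.
Cut the neighbourhood into disjoint vertical columns of width $2\xi$. In each column
measure height from a point of this line. End the column at heights
$\pm C\lambda^2\xi$, so that its bottom lies in $\Omega_+$ and its top in $\Omega_-$.
Consider two events.
\begin{itemize}
\item[$E_1$:] A vacant path in the right half of the column runs from the top down to
height $-\xi$.
\item[$E_2$:] An occupied path in the left half runs from the bottom up to height
$\xi$, and an occupied path crosses the column from left to right between the heights
$\pm\xi$.
\end{itemize}
Each event is implied by a chain of crossings of overlapping rectangles of size
$\asymp\xi$. Crossings at height $O(\xi)$ have probability at least $c$, by (P1). The
others lie on the side that favours them. At distance $j\xi$ from the line we have
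$|p-p_c|\ge cj\delta_0$, so by (P2) and (\ref{reg}) such a crossing fails with
probability at most $Ce^{-c\sqrt j}$. This is summable in $j$, and Harris's
inequality gives $P(E_1)\ge c$ and $P(E_2)\ge c$.

On $E_1$, reveal the rightmost vacant path $\Gamma$ of the required kind. This
reveals only $\Gamma$ and cells to its right. Redraw the revealed cells. The new
configuration has the original law and is independent of $\Gamma$, so it satisfies
$E_2$ with probability at least $c$. In that case follow its horizontal crossing from
the left until the next cell is on $\Gamma$. This piece meets the vertical occupied
path, and neither of them uses a revealed cell. So, with probability at least $c$, the
original configuration has a \textit{barrier} in the column: a path from bottom to
top whose first part is occupied and whose remainder is vacant.

The columns are independent. Hence w.o.p., for every $x$ in the strip, there is a
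barrier among the $\lceil\lambda\rceil$ nearest columns on each side of $x$.

\textit{Step 4.} Let $I_x=1$ with $x$ in the strip. The cluster of $x$ reaches
distance $\lambda^4\xi$, so by Step 1 it avoids $\Omega_-$. If it stayed in the
strip, it would cross a column with a barrier. It would then meet the occupied part
of the barrier, which leads to $\Omega_+$. So the cluster meets $\Omega_+$, and it is
large. If $I_x=1$ with $x\in\Omega_+$, the cluster of $x$ is large by definition.

Thus all cells with $I_x=1$ lie in one cluster. By (C) and (\ref{kL}) there are at
least $cL^2$ of them, so this cluster has diameter at least $cL\gg\max r_x$. All its
cells therefore have $I_x=1$. Any other cluster has diameter $O(\max r_x)$.
\end{proof}

\begin{lemma}\label{var}
$\Var S_*\approx V$. For non-random weights $g_x$, the variance of $\sum g_xI_x$ is
$\lesssim V$ if $|g_x|\le C$, and $\lesssim\delta_0^\eps V$ if $|g_x|\le C\delta_x$.
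\end{lemma}

\begin{proof}
By Harris's inequality, $0\le\cov(I_x,I_y)\le\ave{I_xI_y}$. The covariance vanishes
unless $|x-y|\le r_x+r_y+C$. In that case (\ref{slow}) gives
$|x-y|\lesssim\ell_x$. Choose $\delta'\ge\max(\delta_x,\delta_y)$, with
$\delta'\approx\delta_x$, such that $p\le p_c+\delta'$ within distance $\xi$ of $x$
and $y$. If $I_xI_y=1$, both cells are joined to distance
$r=\min(|x-y|/3,\ell(\delta'))$, inside disjoint balls. By (P4) and (P3),
\[
\ave{I_xI_y}\le C\pi_1(r)^2\lesssim\frac{\ell_x\,\pi_1(\ell_x)^2}{1+|x-y|}.
\]
Summing over $y$ gives $\sum_y\cov(I_x,I_y)\lesssim\chi(\delta_x)$. Since
$2|g_xg_y|\le g_x^2+g_y^2$,
\[
\Var\sum_xg_xI_x\lesssim\sum_xg_x^2\,\chi(\delta_x).
\]
For $\delta\ge\delta_0$ there are $O(\delta L^2)$ cells with
$\delta\le\delta_x<2\delta$. By (\ref{reg}) they contribute at most
$CV(\delta_0/\delta)^\eps$ to $\sum\chi(\delta_x)$. Summing over
$\delta=2^j\delta_0$ gives both upper bounds.

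For the lower bound put $R=\lambda^m\xi\ge\max r_x$. Consider the points of $L\Omega$
at distance $3R$ from its boundary. Within distance $2R$ of such a point,
$c\delta_1\le p-p_c\le\delta_1$, where $\delta_1=CR/L\approx\delta_0$. Centre
$\asymp L/\xi$ disjoint boxes of side $\ell(\delta_1)\approx\xi$ at such points. Let
$Z$ be the sum of the $I_x$ over one box. By (P4),
\[
\ave Z\ge c\,\ell(\delta_1)^2\,\theta(p_c+c\delta_1)\approx\xi^2\pi_1(\xi).
\]
By (P1) and Harris's inequality, with probability at least $c$ a vacant circuit of
size $O(\ell(\delta_1))$ surrounds the box. Then $Z=0$, because
$r_x\ge\lambda^m\ell(\delta_1)$ in the box. Hence $\Var Z\ge c\ave Z^2$. All the
covariances are non-negative, so $\Var S_*$ is at least the sum of these variances
over the boxes. By (\ref{V}), $V\lesssim\Var S_*$.
\end{proof}

Let $T_a(\kappa;k)=\kappa^a+a\kappa^{a-1}(k-\kappa)$ be the tangent to $k^a$ at
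$\kappa$. For $k,\kappa\ge1$,
\begin{equation}
0\le T_a(\kappa;k)-k^a\le(k-\kappa)^2 .
\label{tan}
\end{equation}

\begin{lemma}\label{lin}
Let $D_a=T_a(\bar\kappa;\kappa_c)-\kappa_c^a$. Then
$\Var(\Phi_a-D_aS_*)=o(\Var S_*)$. Moreover $\Phi_a=(1+o(1))\ave{\Phi_a}$ w.o.p.
\end{lemma}

\begin{proof}
Call a term negligible if its variance is $O(L^{-\eps}V)$. By Lemma \ref{var} such a
variance is $o(\Var S_*)$. Terms of variance $\lesssim L^2$ are negligible.

For occupied cells put $e_x=k_x-\kappa_x$ and $t_x=T_a(\kappa_x;k_x)$. For vacant
cells put $e_x=t_x=0$. Given the set of occupied cells, the $e_x$ are independent and
centred, with uniformly exponential tails.

\textit{Clusters other than the core.} Put
$\rho_\cl=S_\cl k_\cl^a-\sum_{x\in\cl}t_x$. Let $d\ge1$ be the diameter of $\cl$,
and let $z$ be its first cell in a fixed ordering. Since $T_a$ is linear in $k$,
(\ref{tan}) gives
\[
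\rho_\cl=a\sum_{x\in\cl}(\kappa_z^{a-1}-\kappa_x^{a-1})\,e_x
+O\Big(\frac1{S_\cl}\Big(\sum_{x\in\cl}e_x\Big)^2\Big)
+O\Big(\frac{S_\cl d^2}{L^2}\Big).
\]
By Bernstein's inequality, w.o.p.\ the two sums are at most
$C\lambda\sqrt{S_\cl}\,d/L$ and $\lambda\sqrt{S_\cl}$ in modulus, for all clusters at
once. For $d\lesssim\xi$, using $S_\cl\ge cd$, we get
\begin{equation}
|\rho_\cl|/S_\cl\lesssim d^{-1}+\delta_0^2 .
\label{rho}
\end{equation}
Fix a dyadic scale $2^j\lesssim\xi$. Give a cell the value $\rho_\cl/S_\cl$ if its
cluster has diameter in $[2^j,2^{j+1})$ and obeys (\ref{rho}), and the value zero
otherwise. This value depends only on the cells within distance $O(2^j)$. The sum of
the values therefore has variance
\[
\lesssim L^2\,4^j(2^{-j}+\delta_0^2)^2\lesssim L^2+L^2\xi^2\delta_0^4 .
\]
The last term equals $V\delta_0^3/\pi_1(\xi)^2$, which is $O(\delta_0V)$ by (P4).
There are $O(\ln L)$ scales. By Lemma \ref{core}, the sum $\sum'\rho_\cl$ over all
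clusters except the core is thus negligible.

\textit{The core.} Put
$J=N_*-\bar\kappa_LS_*=\sum(\kappa_x-\bar\kappa_L)I_x+\sum e_xI_x$. Then
$\ave J=0$, and $\ave{J^2}\lesssim V$ by Lemma \ref{var}. By Lemma \ref{core} and
(\ref{tan}), w.o.p.\ the core contributes to $\Phi_a$ the amount
$\sum I_xT_a(\bar\kappa_L;k_x)+O(J^2/S_*)$. By (C), w.o.p.\
$J^2/S_*\lesssim\delta_0|J|$, so the error is negligible.

Adding the two parts, w.o.p.
\begin{align}
\Phi_a={}&\sum_xI_x\big[T_a(\bar\kappa_L;\kappa_x)-\kappa_x^a\big]
+\sum_xt_x+a\sum_xI_x(\bar\kappa_L^{a-1}-\kappa_x^{a-1})e_x\notag\\
&+{\sum_\cl}'\rho_\cl+O(J^2/S_*).
\label{dec}
\end{align}
The second sum has independent terms. The third has conditionally independent centred
terms. Both have variance $O(L^2)$. In the first sum the bracket equals
$T_a(\bar\kappa_L;\kappa_c)-\kappa_c^a+O(\delta_x)$. The $O(\delta_x)$ part is
negligible by Lemma \ref{var}, and the constant tends to $D_a$ by (\ref{kL}). This
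proves the first claim. The second follows by applying (C) to each sum in
(\ref{dec}), since $J^2/S_*\lesssim\xi^2$ w.o.p.
\end{proof}

\begin{proof}[Proof of Theorem \ref{glob}]
Substituting $\kappa_c=q^4\bar\kappa$ gives
\[
D_{1/2}=\tfrac12\bar\kappa^{1/2}(1-q^2)^2>0,\qquad
D_{3/4}=\tfrac14\bar\kappa^{3/4}(1-q)^2(1+2q+3q^2)=\tau_*D_{1/2}.
\]
By Lemmas \ref{var} and \ref{lin}, $\Var X\approx V$ and
\[
\cov(X,Y)=(\tau_*-\tau+o(1))\Var X,\qquad
\Var Y=\big((\tau_*-\tau)^2+o(1)\big)\Var X .
\]
Lemma \ref{red} now gives (\ref{main}) and the statement on $b_{p_t-p_t}$.

Particles from the core have mean momentum $\bar\kappa^{1/4}+o(1)$, and all others
have mean momentum at least one. If the core emits at least half of them, then
$\tau\ge\frac12\bar\kappa^{1/4}+\frac12-o(1)$. On the other hand, since $\kappa_c<3$,
\[
\tau_*=\tfrac12\bar\kappa^{1/4}+\kappa_c^{1/4}\frac{q}{(1+q)^2}
<\tfrac12\bar\kappa^{1/4}+\tfrac13 .
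\]
If instead $\bar\kappa\le3$, then $\tau_*\le\frac34\,3^{1/4}<1\le\tau$.
\end{proof}

The effect needs a front. Critical clusters alone do not produce it.

\begin{proposition}
For global fusion on cells, suppose that $\max\eta<\eta_c$, or that $\eta$ is a
positive constant on a square and zero outside. The constant may equal $\eta_c$. Then
$b_{n-n}\le1-c$ and $b_{p_t-p_t}\le1-c$ for large $L$.
\end{proposition}

\begin{proof}
Redrawing one cell alters only the clusters that contain it or touch it, and their
number is bounded. In the first case their sizes have bounded moments, by (P2). In
the second case $\Phi_a=\sum t_x+\sum\rho_\cl$, with
$|\rho_\cl|\le(\sum_{x\in\cl}e_x)^2/S_\cl$ by (\ref{tan}). Given the occupied set,
this bound has bounded moments whatever the size of $\cl$. So (\ref{burk}) holds in
both cases, and Lemma \ref{red} applies.
\end{proof}

This agrees with the absence of any feature at the threshold in the uniform-density
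calculations of \cite{BKPV}.

\section{Conclusion}

For local fusion, formulas (\ref{b0}) and (\ref{win}) give the three coefficients of
\cite{KV05} for large nuclei at any density, profile and impact parameter window.
They show that the $p_t$--$p_t$ coefficient generically tends to one at high density
in any finite window, although it tends to zero at fixed impact parameter.

For global fusion on cells, the percolation threshold changes the long-range
correlations even at fixed impact parameter. While the central density is below
$\eta_c$, the coefficient $b_{n-n}$ stays away from one. Above $\eta_c$ it tends to
one, and the scaled variance $\Var n_F/\ave{n_F}=1/(1-b_{n-n})$ grows as a power of
the nuclear size. When the core dominates the emission, $b_{p_t-p_t}$ also tends to
one and $b_{p_t-n}$ is negative. Local and global fusion are therefore not equivalent
descriptions of these correlations.

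These results are asymptotic and assume Poissonian strings at fixed impact parameter.
For lead $L$ is only about 15--20, and we have not determined the constants in the
rate of convergence, so there is no conflict with the MC results. The one discrepancy
between the versions noted in \cite{KV05} is in $b_{p_t-n}$ at fixed impact parameter
and LHC energy. Our estimates do not decide whether it marks the onset of the front
effect. Theorem \ref{glob} is proved for cells, and its extension to clusters of
discs remains open.

\begin{thebibliography}{99}

\bibitem{strings} A.B.~Kaidalov, Phys. Lett. B {\bf 116}, 459 (1982);
A.~Capella, U.~Sukhatme, C.-I~Tan and J.~Tran Thanh Van,
Phys. Rep. {\bf 236}, 225 (1994).

\bibitem{BP92} M.A.~Braun and C.~Pajares, Phys. Lett. B {\bf 287}, 154 (1992).

\bibitem{BP00} M.A.~Braun and C.~Pajares, Eur. Phys. J. C {\bf 16}, 349 (2000).

\bibitem{BMP} M.A.~Braun, F.~del~Moral and C.~Pajares,
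Phys. Rev. C {\bf 65}, 024907 (2002).

\bibitem{KV05} R.S.~Kolevatov and V.V.~Vechernin, \textit{Multiplicity and $p_t$
correlations in relativistic nuclear collisions}, hep-ph/0501179.

\bibitem{BKPV} M.A.~Braun, R.S.~Kolevatov, C.~Pajares and V.V.~Vechernin,
Eur. Phys. J. C {\bf 32}, 535 (2004).

\bibitem{V17} V.V.~Vechernin, Teor. Mat. Fiz. {\bf 184}, 437 (2015);
{\bf 190}, 293 (2017).

\bibitem{BV} S.N.~Belokurova and V.V.~Vechernin,
Theor. Math. Phys. {\bf 200}, 1094 (2019);
see also EPJ Web Conf. {\bf 191}, 04010 (2018).

\bibitem{cells} V.V.~Vechernin and R.S.~Kolevatov, hep-ph/0304295; hep-ph/0305136.

\bibitem{Grimmett} G.~Grimmett, \textit{Percolation}, 2nd ed. (Springer, 1999).

\bibitem{Kesten} H.~Kesten, Commun. Math. Phys. {\bf 109}, 109 (1987);
H.~Kesten, V.~Sidoravicius and Y.~Zhang, Electron. J. Probab. {\bf 3}, no.~10 (1998).

\bibitem{Nolin} P.~Nolin, Electron. J. Probab. {\bf 13}, 1562 (2008), Secs.~3--8.

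\bibitem{exponents} S.~Smirnov and W.~Werner, Math. Res. Lett. {\bf 8}, 729 (2001);
G.F.~Lawler, O.~Schramm and W.~Werner, Electron. J. Probab. {\bf 7}, no.~2 (2002).

\bibitem{LP} G.~Last and M.D.~Penrose,
Probab. Theory Relat. Fields {\bf 150}, 663 (2011).

\bibitem{KoV} V.~Kovalenko and V.~Vechernin, arXiv:1611.07274.

\bibitem{SRG} B.~Sapoval, M.~Rosso and J.-F.~Gouyet,
J. Physique Lett. {\bf 46}, L149 (1985).

\bibitem{NolinG} P.~Nolin, Ann. Probab. {\bf 36}, 1748 (2008).

\bibitem{noise} J.-F.~Gouyet and Y.~Boughaleb, Phys. Rev. B {\bf 40}, 4760 (1989).

\end{thebibliography}

\end{document}
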